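\documentclass[10pt]{iopart}
\usepackage{iopams}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\paper[]{Phase coherence and mass conductance of the Langevin-driven discrete nonlinear Schr\"odinger lattice}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove two-sided bounds on the mass current through a lattice of nonlinear Schr\"odinger oscillators placed between two Langevin reservoirs with different chemical potentials. The bulk dynamics is purely Hamiltonian. The linear conductance is bounded above by the density at the contacts and below by their equilibrium phase coherence. It follows that, at small but fixed positive temperature, mass transport is ballistic in three or more dimensions, while on an $N\times N$ square the conductivity diverges at least as $N^{1-\epsilon}$. At large density and low temperature the two bounds merge. They determine the conductance and correct the prediction of the coupled-rotor approximation by a factor $1+\gamma^2$, where $\gamma$ is the coupling to the reservoirs.
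\end{abstract}

\section{Introduction}

A basic task of nonequilibrium statistical mechanics is to deduce from the microscopic equations how the current through an open system scales with its size. For nonlinear lattices with a deterministic bulk, most answers come from simulations and hydrodynamic arguments \cite{LLP,Dhar}. The current is known exactly for harmonic crystals \cite{RLL}, and size-independent estimates on the steady state have recently been obtained for weakly anharmonic chains \cite{Lu}. The Discrete NonLinear Schr\"odinger (DNLS) equation is a natural model in which to go further. Besides energy it conserves a mass, whose conjugate variable is a phase that can order at low temperature.

Iubini, Lepri, Livi and Politi \cite{ILLP} constructed Langevin thermostats that fix both the temperature $T$ and the chemical potential $\mu$ of a DNLS chain. By a formal expansion at large density, they reduced the thermostatted chain to coupled rotors (the XY model) with torques at the ends. They noted that at vanishing temperature the mass current is of Josephson type and does not depend on the length. They also suggested that in two dimensions transport should become anomalous below the Berezinskii--Kosterlitz--Thouless (BKT) transition.

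Later studies concentrated on the chain. Simulations indicate that its zero-temperature ballistic regime gives way to normal transport at $T>0$ \cite{ILLP14}, in agreement with \cite{ILP}. The relation with rotors was examined numerically in \cite{ILLP16} and by fluctuating hydrodynamics in \cite{MS}. Energy transport in the planar XY model is discussed in \cite{DLL,BKTheat}. On physical grounds one expects an ordered phase to carry a supercurrent that is limited only by the contacts \cite{HH,TT}; see also \cite{MM} for a driven spin chain. We know of no proof of this for DNLS or rotor lattices at positive temperature, where phase slips do occur. The lower bounds on ballistic currents in \cite{Doyon} concern a different setting, two half-infinite systems that are joined together.

In this paper we give such a proof for the DNLS lattice with the thermostats of \cite{ILLP}, with no expansion and no noise in the bulk. The main result, inequality (\ref{main}), holds on every finite graph and for all $T$, $\mu$ and bath couplings $\gamma$. It confines the linear mass conductance $G$ between two equilibrium averages. For a bar of length $N$ with $n$ thermostatted sites at each end, and $\mu>0$, it has three consequences.
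\begin{itemize}
\item For cubes in dimension $d\ge3$ and $T/\mu$ below a fixed constant, $G/n$ stays between two positive constants as $N\to\infty$. Transport is ballistic.
\item For squares and $T/\mu$ below a constant depending on $\epsilon>0$, the conductivity $GN/n$ grows at least as $N^{1-\epsilon}$. For mass transport at low temperature, this proves the anomaly suggested in \cite{ILLP}.
\item At large density and low temperature, $G\simeq n\mu\gamma/[2(1+\gamma^2)]$ with a controlled error. For cubes in $d\ge3$ the error is uniform in the size.
\end{itemize}

We start from a variational bound on the entropy production, of a type known in stochastic thermodynamics \cite{Maes,DS}. The key observation is that a trial function of the contact variables alone never involves the bulk dynamics, and yet it detects long-range order. A related use of restricted trial functions bounds the diffusivity of one underdamped particle by the overdamped one \cite{HP}. The equilibrium input comes from known correlation inequalities and results on the XY model, which are stated where they are used.

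Section \ref{sec:eq} defines the model and compares its Gibbs state with that of the XY model. Section \ref{sec:lang} introduces the reservoirs and derives the bounds on the current. Section \ref{sec:low} applies them at low temperature, and section \ref{sec:rot} compares the outcome with the rotor approximation. Section \ref{sec:end} discusses what remains open. Two appendices contain the proof of the entropy inequality and the estimates on XY correlations.

\section{The DNLS lattice at equilibrium}
\label{sec:eq}

Let $\Lambda$ be a finite connected graph in which each site has at most $2d$ neighbours. The energy and the mass are
\be
H=\sum_x|z_x|^4-\sum_{\{x,y\}}(z_x^*z_y+z_xz_y^*),\qquad A=\sum_x|z_x|^2 ,
\ee
where $\{x,y\}$ runs over the bonds. The hopping has the opposite sign in \cite{ILLP}. On a bipartite lattice the two choices are related by $z_x\to-z_x$ on one sublattice. We use both Cartesian and polar coordinates,
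\be
z_x=\frac{p_x+\rmi q_x}{\sqrt2}=r_x\rme^{\rmi\phi_x},\qquad u_x=(p_x,q_x).
\ee
With the rotation $\Omega(p,q)=(-q,p)$, Hamilton's equations are $\dot u_x=\Omega\nabla_xH$. Brackets $\av{\cdot}$ denote averages in the Gibbs state $\pi\propto\exp(-H_\mu/T)$, where $H_\mu=H-\mu A$. In polar coordinates,
\be
\fl \rmd\pi\propto\exp\Big[\frac2T\sum_{\{x,y\}}r_xr_y\cos(\phi_x-\phi_y)\Big]\prod_x\rmd\nu(r_x)\,\rmd\phi_x,
\qquad \rmd\nu\propto r\,\rme^{-U(r)/T}\rmd r ,
\label{polar}
\ee
where $U(r)=r^4-\mu r^2$ and $\nu$ is normalized. The XY model with coupling $K$ has weight $\exp[K\sum\cos(\phi_x-\phi_y)]$. We write $c^\Lambda_K(x,y)\ge0$ for its average of $\cos(\phi_x-\phi_y)$.

Two classical results will be needed. The first is Ginibre's inequality \cite{Gin}. Call a function \emph{ferromagnetic} if it is a monomial in the $r_x$ times $\cos(m\cdot\phi)$, with $m$ an integer vector. Consider a measure like (\ref{polar}) whose exponent is a nonnegative combination of such functions. Then any two ferromagnetic functions have nonnegative covariance, so their averages increase with every coupling. The XY model is included. The inequality rests on the fact that, for any choice of signs,
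\be
\int\prod_i\big[\cos(m_i\cdot\phi)\pm\cos(m_i\cdot\phi')\big]\,\rmd\phi\,\rmd\phi'\ge0 .
\label{gin}
\ee

The second is the infrared bound \cite{FSS}. Take a periodic box with even sides and $V$ sites, and a complex field with weight $\exp[-(K/2)\sum|z_x-z_y|^2]$ times identical single-site measures. Then $\hat z(k)=V^{-1/2}\sum_xz_x\rme^{-\rmi k\cdot x}$ satisfies
\be
\av{|\hat z(k)|^2}\le\frac{2}{K\omega(k)},\qquad \omega(k)=2\sum_{i=1}^d(1-\cos k_i),\qquad k\ne0 .
\label{ir}
\ee
This applies to the XY model, and to the DNLS model with $K=2/T$.

We now express the correspondence between the two models as an inequality. For $\mu>0$, set
\be
K=\frac{\mu}{2T},\qquad \chi=\frac{2d}{\mu}+\frac{2T}{\mu^2}.
\label{Kchi}
\ee
We claim that, for all $x\neq y$,
\be
\av{z_xz_y^*}\ge\frac{\mu}{2(1+\chi)}\,c_K^\Lambda(x,y),\qquad \av{|z_x|^2}\le\frac\mu2(1+\chi).
\label{compare}
\ee

The first bound uses the duplication method of Wells \cite{Wells,Dunlop,DG}. Put $r_0^2=\mu/4$, so that $K=2r_0^2/T$, and let $\phi'$ be an independent XY configuration. For $e=\{x',y'\}$ write $C_e^\pm=\cos(\phi_{x'}-\phi_{y'})\pm\cos(\phi'_{x'}-\phi'_{y'})$. The difference $\av{\cos(\phi_x-\phi_y)}-c_K^\Lambda(x,y)$ is a positive multiple of
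\[
\fl \int C^-_{\{x,y\}}\exp\Big\{\frac1T\sum_{e=\{x',y'\}}\big[(r_{x'}r_{y'}+r_0^2)C_e^++(r_{x'}r_{y'}-r_0^2)C_e^-\big]\Big\}\,\rmd\nu\,\rmd\phi\,\rmd\phi' .
\]
Expand the exponential. The angular integrals are nonnegative by (\ref{gin}). Since
\[
2(r_{x'}r_{y'}\pm r_0^2)=(r_{x'}+r_0)(r_{y'}\pm r_0)+(r_{x'}-r_0)(r_{y'}\mp r_0),
\]
the radial integrals are positive combinations of products of the moments $\int(r+r_0)^j(r-r_0)^l\rmd\nu$. These are clearly nonnegative for even $l$. For odd $l$, pair the points $r_0\pm s$ with $0<s<r_0$. One has $U(r_0+s)-U(r_0-s)=8r_0s(s^2-r_0^2)<0$, so the positive contribution is the larger one. Hence $\av{\cos(\phi_x-\phi_y)}\ge c_K^\Lambda(x,y)$.

Ginibre's inequality, and monotonicity in the hopping, then give
\[
\av{z_xz_y^*}\ge\av{r_xr_y}\av{\cos(\phi_x-\phi_y)}\ge\Big(\int r\,\rmd\nu\Big)^2c_K^\Lambda(x,y).
\]
Under $\nu$, the variable $r^2$ is a Gaussian of mean $\mu/2$ conditioned to be positive. Its mean $a_1$ is therefore at least $\mu/2$, and an integration by parts gives $\int r^4\rmd\nu=(\mu a_1+T)/2$. By H\"older's inequality,
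\[
\Big(\int r\,\rmd\nu\Big)^2\ge\frac{a_1^3}{\int r^4\rmd\nu}=\frac{2a_1^3}{\mu a_1+T}\ge\frac{\mu/2}{1+2T/\mu^2},
\]
which proves the first bound in (\ref{compare}).

For the second, the identity $\av{u_x\cdot\nabla_xH_\mu}=2T$ reads
\[
2\av{|z_x|^4}=\mu\av{|z_x|^2}+\sum_{y\sim x}\av{z_xz_y^*}+T .
\]
At a site where the mean density takes its largest value $a_*$, the Schwarz inequality gives $2a_*^2\le(\mu+2d)a_*+T$. Thus $a_*\le\mu/2+d+T/\mu$, as claimed.

\section{Langevin thermostats and the mass current}
\label{sec:lang}

In this section $\mu$ is any real number. The contacts are two disjoint sets $B_L,B_R\subset\Lambda$ of $n$ sites each, and $B=B_L\cup B_R$. Put $s_b=1$ on $B_L$ and $s_b=-1$ on $B_R$. Each site $b\in B$ carries a thermostat of \cite{ILLP}, with temperature $T>0$, coupling $\gamma>0$ and chemical potential $\mu+s_b\delta$. The bias is thus $\Delta\mu=2\delta$. In the frame rotating at frequency $\mu$, the equations of motion are
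\be
\fl \dot u_x=\Omega\nabla_xH_\mu\quad(x\notin B),\qquad
\dot u_b=\Omega\nabla_bH_\mu-\gamma F_b+\sqrt{2\gamma T}\,\xi_b\quad(b\in B).
\label{sde}
\ee
Here $F_b=\nabla_bH_\mu-s_b\delta\,u_b$, and the $\xi_b$ are independent two-component unit white noises. The generator is
\be
\cL=\sum_x\Omega\nabla_xH_\mu\cdot\nabla_x+\gamma\sum_b\big(T\nabla_b^2-F_b\cdot\nabla_b\big).
\ee

The system is prepared in the state $\pi$ and the bias is switched on at time zero. For an observable $f$ we write
\be
\ov f=\frac1t\int_0^t\E f(u(\tau))\,\rmd\tau,\qquad [f]_t=\frac{\E f(u(t))-\av f}{t}.
\ee
The process does not explode and all its moments are finite (Appendix 1), so $\ov{\cL f}=[f]_t$ for every polynomial $f$. Reservoir $b$ supplies mass at the mean rate $j_b$, and we define the current from left to right as $J$:
\be
j_b=\gamma(2T-u_b\cdot F_b),\qquad J=\frac12\sum_bs_b\,\ov{j_b}.
\ee

For a polynomial vector field $w=(w_b)_{b\in B}$, let
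\be
\cD w=\sum_b\big(w_b\cdot F_b-T\nabla_b\cdot w_b\big),\qquad |w|^2=\sum_b|w_b|^2 .
\ee
We show in Appendix 1 that $J\Delta\mu\ge0$ and that, for every $t>0$, $\delta$ and $w$,
\be
\gamma\,\big(\ov{\cD w}\big)^2\le\ov{|w|^2}\;J\Delta\mu .
\label{entropy}
\ee
This is a quantitative form of the second law. To use it, we need fields for which $\ov{\cD w}$ can be evaluated without solving the bulk dynamics.

\subsection{Arbitrary bias}

Both bounds will contain the constant
\be
\kappa=\frac{\gamma}{1+\gamma^2}.
\ee
Let $W$ be a real polynomial of the contact variables only. Its derivative under opposite phase rotations of the two contacts is
\[
W'=\sum_bs_b\frac{\partial W}{\partial\phi_b}=\sum_bs_b\,\Omega u_b\cdot\nabla_bW .
\]
Choose $w_b=(\gamma+\Omega)\nabla_bW$. Since $\Omega$ is antisymmetric and orthogonal, $\nabla_b\cdot w_b=\gamma\nabla_b^2W$ and $|w|^2=(1+\gamma^2)|\nabla W|^2$. Substituting $\nabla_bH_\mu=F_b+s_b\delta\,u_b$ in the generator gives
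\be
\fl \cL W=\sum_b\big[\nabla_bW\cdot(\Omega-\gamma)F_b+\gamma T\nabla_b^2W\big]+\delta\,W'=\delta\,W'-\cD w .
\label{key}
\ee
All the forces exerted by the bulk have been absorbed in $\cD w$. Inequality (\ref{entropy}) becomes
\be
\kappa\,\big(\delta\,\ov{W'}-[W]_t\big)^2\le\ov{|\nabla W|^2}\;J\Delta\mu .
\label{lower}
\ee

For a bound in the other direction, let $A_B=\sum_b|z_b|^2$ and $A_s=\sum_bs_b|z_b|^2$. Directly from the definitions,
\[
\cD(su)=-\frac1\gamma\sum_bs_bj_b,\qquad \cD(s\Omega u)=\sum_bs_bj_b-\cL A_s .
\]
The field $w_b=s_b(\gamma\Omega-1)u_b$ therefore has $\ov{\cD w}=2J/\kappa-\gamma[A_s]_t$ and $|w|^2=2(1+\gamma^2)A_B$. Inequality (\ref{entropy}) now gives
\be
\Big(J-\frac{\gamma\kappa}{2}[A_s]_t\Big)^2\le\frac\kappa2\,\ov{A_B}\;J\Delta\mu .
\label{upper}
\ee
Both (\ref{lower}) and (\ref{upper}) hold at all times and arbitrarily far from equilibrium.

We build $W$ from the mean fields on the two contacts,
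\be
\psi_{L}=\frac1n\sum_{b\in B_{L}}z_b,\qquad \psi_{R}=\frac1n\sum_{b\in B_{R}}z_b,\qquad W={\rm Im}(\psi_L\psi_R^*).
\ee
For this choice,
\be
W'=2\,{\rm Re}(\psi_L\psi_R^*),\qquad |\nabla W|^2=\frac{|\psi_L|^2+|\psi_R|^2}{2n}.
\label{W}
\ee

\subsection{Linear response}

On a fixed lattice, we call \emph{conductance} any limit point $G$ of $J/\Delta\mu$ as
\be
t\to\infty,\qquad t\,\delta^2\to0 .
\label{kubo}
\ee
This includes Kubo's prescription, $\delta\to0$ followed by $t\to\infty$. All our bounds hold for every limit point, so we need not assume that the limit exists. The size of the lattice is varied only afterwards.

To take the limit, let $S$ be the relative entropy of the driven process on $[0,t]$ with respect to the equilibrium one. By Girsanov's formula,
\be
S=\frac{\gamma t\delta^2}{2T}\,\ov{A_B}<\infty .
\label{S}
\ee
For $\tau\le t$, the law of $u(\tau)$ has relative entropy at most $S$ with respect to $\pi$. Since $\av{\exp(c|u|^4)}<\infty$ for small $c>0$, the entropy inequality gives $\E|u(\tau)|^4\le C(1+S)$. Here and in the next few lines $C$ denotes constants independent of $t$ and $\delta$. Inserting this into (\ref{S}) yields $S\le Ct\delta^2(1+S)$. In the limit (\ref{kubo}), therefore, $S=O(t\delta^2)$ and the fourth moments stay bounded.

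For two probability densities, $\int(\sqrt{\rho_1}-\sqrt{\rho_2})^2$ is at most the relative entropy. So, by the Schwarz inequality, every quadratic polynomial $f$ satisfies
\be
\big|\E f(u(\tau))-\av f\big|\le\Big[2S\big(\E f^2(u(\tau))+\av{f^2}\big)\Big]^{1/2}\le C|\delta|\sqrt t .
\ee
It follows that $\ov f\to\av f$ and $[f]_t/\delta\to0$. In particular the mass stored in any region changes at a rate $o(\delta)$, so that $J$ equals, up to $o(\delta)$, the mean flux through any cut between the contacts.

The functions $W$, $W'$, $|\nabla W|^2$, $A_s$ and $A_B$ are all quadratic. We divide (\ref{lower}) and (\ref{upper}) by $(\Delta\mu)^2$, pass to the limit and use (\ref{W}). This proves our main result: \emph{on every finite graph, for all $T>0$, $\gamma>0$ and $\mu$,}
\be
\frac{2\av{\psi_L\psi_R^*}^2}{\av{|\psi_L|^2}+\av{|\psi_R|^2}}\;\le\;\frac{G}{\kappa n}\;\le\;a_B ,
\label{main}
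\ee
\emph{where $a_B=\av{A_B}/2n$ is the equilibrium density at the contacts.} The average $\av{\psi_L\psi_R^*}$ is real, because $\pi$ is invariant under complex conjugation. The distance between the contacts enters only through equilibrium correlations.

\section{The low-temperature and large mass density regimes}
\label{sec:low}

Let $\mu>0$, take $K$ and $\chi$ from (\ref{Kchi}), and set
\be
G_0=\frac{\gamma}{1+\gamma^2}\,\frac{n\mu}{2},\qquad Q=\min_{x\in B_L,\,y\in B_R}c_K^\Lambda(x,y).
\ee
The denominator in (\ref{main}) is at most $2a_B$. Combining (\ref{main}) with (\ref{compare}), we find
\be
\frac{Q^2}{(1+\chi)^3}\le\frac{G}{G_0}\le1+\chi .
\label{xy}
\ee
A transport coefficient of the DNLS lattice is thus controlled by a static correlation of the XY model on the same graph.

\subsection{Bar with thermostatted ends}

Let $\Lambda=\{1,\dots,N\}\times\{1,\dots,M\}^{d-1}$ with $N\ge M\ge2$, and let the contacts be the two end faces, so that $n=M^{d-1}$. For $d=1$ this is the setup of \cite{ILLP}. The mass conductivity is $\sigma=GN/n$, and normal transport requires it to remain bounded.

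Appendix 2 establishes two estimates on $Q$. The first is
\be
Q\ge1-\frac{C_d\,\rho}{K},\qquad
\rho=\cases{N&for $d=1$,\\ N/M+\ln M&for $d=2$,\\ 1+N/n&for $d\ge3$,\\}
\label{Q1}
\ee
where $C_d$ depends only on $d$. The second concerns $d=2$ and $M=N$. For every $\epsilon>0$ there are $K_\epsilon<\infty$ and $c_\epsilon>0$ such that
\be
Q^2\ge c_\epsilon N^{-\epsilon}\qquad\mbox{for all }K\ge K_\epsilon\mbox{ and all }N .
\label{Q2}
\ee
Inserting them into (\ref{xy}) gives the three statements announced in the introduction.

\emph{Ballistic transport.} For a cube in $d\ge3$ one has $\rho\le2$. If $T\le\mu/(8C_d)$, then $Q\ge1/2$, and for every $N$
\be
\frac{\kappa\mu}{8(1+\chi)^3}\,N\le\sigma\le\frac{\kappa\mu(1+\chi)}{2}\,N .
\label{d3}
\ee

\emph{Anomalous transport in the plane.} For a square with $T\le\mu/(2K_\epsilon)$, and for every $N$,
\be
\frac{c_\epsilon\kappa\mu}{2(1+\chi)^3}\,N^{1-\epsilon}\le\sigma\le\frac{\kappa\mu(1+\chi)}{2}\,N .
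\label{d2}
\ee
In both cases Fick's law fails at a positive temperature that does not depend on the size.

\emph{The value of the conductance.} In any dimension, $Q^2(1+\chi)^{-3}\ge1-3\chi-2(1-Q)$. Hence
\be
1-3\chi-4C_d\,\frac{\rho T}{\mu}\le\frac{G}{G_0}\le1+\chi .
\label{sharp}
\ee
Thus $G/G_0\to1$ whenever $\mu\to\infty$ and $\rho T/\mu\to0$, uniformly in $\gamma$. In particular, neither bound in (\ref{main}) can be improved by a constant factor. For the chain the condition is $N\ll\mu/T$. For a bar in $d\ge3$ it is $T\ll\mu$ together with $N\ll n\mu/T$.

\subsection{Periodic lattice}

With periodic boundary conditions one can avoid the XY model, allow any real $\mu$ and obtain explicit constants. Let $\Lambda$ be a torus of even side $\ell\ge4$, with density $a=\av{|z_x|^2}$. The contacts are the planes $x_1=0$ and $x_1=\ell/2$. Let $a_0=\ell^{-d}\av{|\hat z(0)|^2}$ be the condensate density.

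The fields $\psi_{L,R}$ contain only the modes $k=(k_1,0,\dots,0)$. The mode $k=0$ contributes $a_0$ to each of $\av{\psi_L\psi_R^*}$, $\av{|\psi_L|^2}$ and $\av{|\psi_R|^2}$. By (\ref{ir}), the other modes contribute in absolute value at most
\[
\frac{T}{\ell^d}\sum_{j=1}^{\ell-1}\frac{1}{4\sin^2(\pi j/\ell)}=\frac{T(\ell^2-1)}{12\,\ell^d}\le\eta\equiv\frac{T\ell^{2-d}}{12}.
\]
If $a_0\ge\eta$, the left side of (\ref{main}) is at least $(a_0-\eta)^2/(a_0+\eta)\ge a_0-3\eta$. If $a_0<\eta$, the bound $a_0-3\eta$ holds trivially. Therefore
\be
a_0-\frac T4\,\ell^{2-d}\le\frac{G}{\kappa n}\le a .
\label{torus}
\ee
For $d\ge3$ and large $\ell$, the conductance per contact site, in units of $\kappa$, lies between the condensate density and the total density. Transport is ballistic \emph{throughout the condensed phase}.

Summing (\ref{ir}) over $k\ne0$ gives $a_0\ge a-T[I_d+o(1)]$, where $I_d=(2\pi)^{-d}\int\rmd^dk/\omega(k)$. In three dimensions this is Watson's integral, $I_3=0.2527\ldots$, so the condition $T\le3.9\,a$ is sufficient. The two sides of (\ref{torus}) merge as $T/a\to0$, whether or not the density is large.

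\section{Comparison with the rotor approximation}
\label{sec:rot}

In \cite{ILLP} the first site of a chain of density $a\simeq\mu/2$ is replaced by a rotor. Apart from the noise, it obeys
\be
\dot\phi_1=\lambda_1,\qquad\dot\lambda_1=4a\sin(\phi_2-\phi_1)-4a\gamma(\lambda_1-\delta),
\label{rotor}
\ee
and the mass current is $-2a\sin(\phi_2-\phi_1)$. With opposite torques at the two ends, the locked state has $\lambda_1=0$ and carries the current $\gamma a\,\Delta\mu$. By (\ref{sharp}), the conductance of the DNLS chain in this regime is instead $\gamma a/(1+\gamma^2)$.

The origin of the difference is easy to locate. The thermostat (\ref{sde}) also acts on the phase, and adds $\gamma\sin(\phi_2-\phi_1)$ to the first equation in (\ref{rotor}). When this term is kept, the locked state has $\lambda_1=-\gamma\sin(\phi_2-\phi_1)$ and $\sin(\phi_2-\phi_1)=-\kappa\delta$, which reproduces $G_0$. The boundary equations (\ref{rotor}) thus require weak coupling as well as large density. The true conductance $G_0$ is largest at $\gamma=1$ and decreases for stronger coupling.

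On the chain, $Q=c_1^{N-1}$, where $c_1<1$ is the correlation across a single XY bond. Inequality (\ref{xy}) shows that $G>0$ for all $N$, $T$ and $\mu>0$. The lower bound decays exponentially beyond the coherence length, which is of order $\mu/T$. It is therefore consistent with the normal transport found numerically in long chains \cite{ILLP14,ILP}.

\section{Conclusions}
\label{sec:end}

We have shown that phase coherence between two Langevin reservoirs forces a mass current through the DNLS lattice, however chaotic its bulk may be. The Josephson current identified in \cite{ILLP} at vanishing temperature persists at $T>0$ for all sizes when $d\ge3$. It also makes the conductivity diverge when $d=2$, and its magnitude at large density is given by (\ref{sharp}).

The conductance has been defined by the linear-response limit (\ref{kubo}). The inequalities (\ref{lower}) and (\ref{upper}) need no such limit. If the moments converge to steady values at a fixed bias, they give (\ref{main}) for $J/\Delta\mu$, with steady-state averages and with ${\rm Re}\av{\psi_L\psi_R^*}$ in the numerator. To transfer (\ref{d3})--(\ref{torus}) to the opposite order of limits, one needs this convergence and the continuity of the steady second moments at $\delta=0$. We have not proved these two properties.

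Our bounds do not concern the heat conductance, and they do not prove that transport is normal at high temperature. In two dimensions, the threshold in (\ref{d2}) has not been shown to reach the BKT point. These are the steps still missing from a complete proof of the transition suggested in \cite{ILLP}.

\section*{Appendix 1: Derivation of the entropy inequality}

Put $h_b=s_b\delta\,u_b$, so that $F_b=\nabla_bH_\mu-h_b$. We first control the moments. Fix an integer $m\ge1$ and let $\Phi=H_\mu+C_0$, with $C_0$ so large that $\Phi\ge2mT$ and $\Phi\ge c|u|^4$. Both $\nabla_b^2H_\mu$ and $|h|^2$ are quadratic, so
\[
\fl \cL\Phi=\gamma\sum_b\big(T\nabla_b^2H_\mu-|\nabla_bH_\mu|^2+h_b\cdot\nabla_bH_\mu\big)\le C\Phi-\frac\gamma2\sum_b|\nabla_bH_\mu|^2 .
\]
It follows that
\[
\fl \cL\Phi^m=m\Phi^{m-1}\cL\Phi+m(m-1)\gamma T\Phi^{m-2}\sum_b|\nabla_bH_\mu|^2\le mC\Phi^m .
\]
Hence there is no explosion, and all moments are bounded on finite time intervals. The same holds when $\Omega$ is replaced by $-\Omega$.

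Let $P_\delta$ be the law of the path on $[0,t]$. Its drift differs from that of $P_0$ by $\gamma h$, which acts only on the noisy coordinates. By Girsanov's theorem, $P_\delta$ is absolutely continuous with respect to $P_0$, with relative entropy $S=(\gamma t/4T)\ov{|h|^2}$. This is (\ref{S}).

Under $P_0$ the process is stationary, and the reversed path $\tilde u(\tau)=u(t-\tau)$ solves (\ref{sde}) with $\delta=0$ and $\Omega\to-\Omega$. For Lipschitz drifts this is the standard time-reversal formula \cite{HaPa}. To obtain it here, replace $H_\mu$ outside a large ball by a smooth confining function that is quadratic at infinity, and let the radius diverge. The Gibbs states can be made to converge in total variation. Since neither process explodes, the path laws then converge as well.

For a polynomial field $v=(v_b)_{b\in B}$, define the It\^o integral along the reversed path
\[
\fl Y=\frac1{2T}\sum_b\int_0^tv_b(\tilde u)\cdot\big[\rmd\tilde u_b+(\Omega+\gamma)\nabla_bH_\mu(\tilde u)\,\rmd\tau\big]-\frac{\gamma}{4T}\int_0^t|v(\tilde u)|^2\rmd\tau .
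\]
Under $P_0$ the square bracket is $\sqrt{2\gamma T}$ times a Brownian increment. So $\rme^Y$ is the final value of an exponential local martingale, and $\E_0\rme^Y\le1$. Jensen's inequality gives
\be
\E_\delta Y\le S+\ln\E_0\rme^Y\le S .
\label{jensen}
\ee

To compute the left side we pass to Stratonovich integrals. They are limits of symmetric Riemann sums and so change sign under time reversal. With sums over $b$ understood,
\[
\fl \int v\cdot\rmd\tilde u=-\int v\circ\rmd u-\gamma T\int\nabla\cdot v\,\rmd\tau=-\int v\cdot\rmd u-2\gamma T\int\nabla\cdot v\,\rmd\tau .
\]
Under $P_\delta$ the drift of $u_b$ is $(\Omega-\gamma)\nabla_bH_\mu+\gamma h_b$, and the noise integral has zero mean by the moment bounds. The terms containing $\Omega$ cancel in $\E_\delta Y$, which leaves
\[
\E_\delta Y=\frac{\gamma t}{T}\Big(\ov{\cD v}+\frac12\,\ov{v\cdot h}-\frac14\,\ov{|v|^2}\Big).
\]
Inequality (\ref{jensen}) therefore reads $\ov{\cD v}\le\ov{|v-h|^2}/4$. Take $v=h+2\alpha w$ with real $\alpha$, and note that $\ov{\cD h}=-J\Delta\mu/\gamma$. We obtain
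\[
J\Delta\mu\ge\gamma\big(2\alpha\,\ov{\cD w}-\alpha^2\,\ov{|w|^2}\big).
\]
The choice $\alpha=0$ gives $J\Delta\mu\ge0$, and optimizing over $\alpha$ gives (\ref{entropy}).

\section*{Appendix 2: XY correlations between the ends of a bar}

We need correlations between boundary sites of a finite box with free boundary conditions. They can be reduced to known results by folding. Suppose that $f$ maps a graph $\Lambda'$ onto $\Lambda$, sends each bond to a bond or to a single site, and covers each bond of $\Lambda$ at most $g$ times. Then
\be
c_K^\Lambda(f(x),f(y))\ge c_{K/g}^{\Lambda'}(x,y).
\label{fold}
\ee
Indeed, add to the model on $\Lambda'$ infinitely strong couplings between sites with the same image. The result is an XY model on $\Lambda$ with couplings at most $K$, which we then raise to $K$. By Ginibre's inequality, both steps increase the correlation.

To prove (\ref{Q1}), let $\Lambda'$ be the torus with sides $2N,2M,\dots,2M$. Reflections in each direction fold it onto the bar with $g=2^d$. By (\ref{ir}),
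\[
\fl 1-c_{K/g}^{\Lambda'}(x,y)=\frac1V\sum_{k\neq0}\av{|\hat z(k)|^2}\,[1-\cos k\cdot(x-y)]\le\frac{4g}{KV}\sum_{k\ne0}\frac1{\omega(k)} .
\]
Write $k=(k_1,k_\perp)\in(-\pi,\pi]^d$. The modes with $k_\perp=0$ contribute $O(N/n)$ to $V^{-1}\sum1/\omega$. For $k_\perp\ne0$ one has $|k_\perp|\ge\pi/M\ge\pi/N$, so the average of $1/\omega$ over $k_1$ is $O(1/|k_\perp|)$. The average of $1/|k_\perp|$ over these transverse modes is $O(\ln M)$ for $d=2$ and $O(1)$ for $d\ge3$. This proves (\ref{Q1}).

We turn to (\ref{Q2}). In infinite volume, a power-law lower bound whose exponent vanishes as $K\to\infty$ is due to Fr\"ohlich and Spencer \cite{FS}; see \cite{PW} for recent developments. We derive the finite-box form that we need from two published facts.
\begin{enumerate}
\item On a connected, locally finite planar lattice with two independent periods, the XY correlation does not decay exponentially if $K$ is large enough \cite{EL}. See also \cite{AHPS}, and \cite{DG} for subdivided lattices.
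\item Let $D$ be a finite subgraph of $\Gamma$, and let $\partial D$ be its sites that touch a bond not in $D$. For $x\in D$ and $y\notin D$, the Lieb--Rivasseau inequality \cite{Lieb,Riv} states that $c_K^\Gamma(x,y)\le\sum_{x'\in\partial D}c_K^D(x,x')\,c_K^\Gamma(x',y)$.
\end{enumerate}
We also use $c(x,y)\ge c(x,x')\,c(x',y)$. To see this, fix $\phi_{x'}=0$. Ginibre's inequality bounds the average of $\cos\phi_x\cos\phi_y$ below by the right side. The average of $\sin\phi_x\sin\phi_y$ is nonnegative, as one sees by expanding the weight in monomials of sines and cosines.

Let $\Lambda^{(m)}$ be obtained from a graph $\Lambda$ by replacing each bond with $m$ bonds in series. We claim that, for $x,y\in\Lambda$,
\be
c_K^{\Lambda^{(m)}}(x,y)\le\big[c_K^\Lambda(x,y)\big]^m .
\label{subdiv}
\ee
Orient the bonds of $\Lambda$, and let $\theta_e^j$ be the phase difference across the $j$th piece of $e$. For every $j$ and every cycle of $\Lambda$, add to the exponent $\lambda$ times the cosine of the circulation of $\theta^j$ around that cycle. These terms are ferromagnetic, so the correlation increases with $\lambda$. As $\lambda\to\infty$, the measure converges to the original weight times the uniform measure on the subgroup where all circulations vanish modulo $2\pi$. There the $\theta^j$ are the gradients of $m$ arbitrary phase fields $\phi^j$ on $\Lambda$. The weight factorizes into $m$ independent XY models, and $\phi_x-\phi_y=\sum_j(\phi_x^j-\phi_y^j)$. The limiting correlation is therefore the right side of (\ref{subdiv}).

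Now fix $m\ge8/\epsilon$, let $\Gamma=(\mathbb Z^2)^{(m)}$, and choose a coupling $K_0$ for which the first fact applies to $\Gamma$. The boundary of $D_r=\Gamma\cap[-r,r]^2$ consists of $8r$ sites of $\mathbb Z^2$. If $\sum_{x'\in\partial D_r}c_{K_0}^{D_r}(0,x')<1$ for some integer $r\ge1$, iterating the Lieb--Rivasseau inequality would give exponential decay on $\Gamma$. So for every $r$ some $x'\in\partial D_r$ has $c_{K_0}^{D_r}(0,x')\ge1/(8r)$. By symmetry we may take $x'$ on the side $x_1=r$. Reflecting in this side, we find that the correlation between $0$ and $(2r,0)$ is at least $(8r)^{-2}$ in any subgraph containing $D_r$ and its mirror image. The same holds for vertical steps.

Any two sites of $\Lambda=\{1,\dots,N\}^2$ are joined within $\Lambda$ by at most two such steps, with $2r\le N$, and at most two unit steps. The correlation across a unit step is bounded below by a constant depending only on $m$ and $K_0$. All the boxes involved lie within $\Lambda'=\{1-N,\dots,2N\}^2$. Hence, by (\ref{subdiv}),
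\[
c_{K_0}^{\Lambda'}(x,y)\ge\big[c_{K_0}^{\Lambda'^{(m)}}(x,y)\big]^{1/m}\ge c\,N^{-4/m}\qquad(x,y\in\Lambda),
\]
with $c>0$ independent of $N$. Finally, reflections fold $\Lambda'$ onto $\Lambda$ with $g=9$ and leave $\Lambda$ fixed. By (\ref{fold}) and monotonicity in the coupling, $Q\ge cN^{-4/m}$ for all $K\ge9K_0$. This proves (\ref{Q2}) with $K_\epsilon=9K_0$.

\end{document}
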